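\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\H{\mathcal{H}}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{On the Betti numbers of geometrically formal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian metric is formal if products of harmonic forms are harmonic. Grosjean and Nagy proved that a formal metric with maximal second Betti number is flat. We show that maximality of any one Betti number $b_p$, $0<p<n$, forces a flat torus. For $p=2$ and $n\ge4$, and for $p\ge2$ and $n>9p$, we replace maximality by the optimal hypothesis $b_p>b_p(S^2\times\T^{n-2})$. Finally we prove that in every even dimension $n\ge6$ a formal metric admits a compatible symplectic form once $b_2>b_2(S^3\times\T^{n-3})$, which is again optimal.
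\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $(M^n,g)$ is a compact, connected and oriented Riemannian manifold and $\H^p(M,g)$ denotes its space of harmonic $p$-forms. By Hodge theory this space has dimension $b_p(M)$, but the direct sum of these spaces is seldom an algebra.
\begin{defi}\cite{Kot}
The metric $g$ is formal if $\bigoplus_p\H^p(M,g)$ is closed under the exterior product. A manifold carrying such a metric is geometrically formal.
\end{defi}
Compact symmetric spaces and flat manifolds are the basic examples. Kotschick showed that the torus has the largest Betti numbers.
\begin{teo}\label{thK}\cite{Kot} Let $g$ be a formal metric on $M^n$.
\begin{itemize}
\item[(i)] Harmonic forms have constant inner products. Hence $b_p(M)\le\binom np$.
\item[(ii)] If $b_1(M)=n$ then $(M,g)$ is a flat torus.
\item[(iii)] If $n=4$ and $b_2(M)\ge3$ then $b_1(M)=4$.
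\end{itemize}
\end{teo}
Call $b_p$ maximal when it equals $\binom np$, and call a symplectic form compatible with $g$ when it equals $g(J\cdot,\cdot)$ for an almost complex structure $J$. The work closest to ours is that of Grosjean and Nagy.
\begin{teo}\label{thGN}\cite[Theorems 1.4, 1.5 and Proposition 5.1]{GN} Let $g$ be a formal metric on $M^n$.
\begin{itemize}
\item[(i)] If $n\ge3$ and $b_2$ is maximal, or if $b_p$ is maximal for some $0<p<n$ prime to $n$, then $g$ is flat.
\item[(ii)] If $n=6$, $b_1\neq1$, $b_2\ge2$ and the real cohomology algebra is not that of $\T^3\times S^3$, then $g$ admits a compatible symplectic form.
\end{itemize}
\end{teo}
Later work in low dimensions includes \cite{Kot2,Te}, but we know of no improvement of (i). Our first result removes the restriction on the degree and shows that there is a gap below the maximal value.
\begin{teo}\label{max} Let $g$ be a formal metric on $M^n$, and assume that $(M,g)$ is not a flat torus. Then:
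\begin{itemize}
\item[(i)] $b_p(M)<\binom np$ for all $0<p<n$;
\item[(ii)] $b_p(M)\le\frac12\bigl(1+\sqrt{1-2p/n}\,\bigr)\binom np$ for all $0<p<n/2$;
\item[(iii)] $b_p(M)\le\binom{n-1}p$ whenever $p\ge1$ and $n\ge5p$.
\end{itemize}
\end{teo}
One may then ask for the exact threshold for flatness. The product metric on $S^2\times\T^{n-2}$ is formal and not flat, so the threshold is at least
\[
N(n,p)=b_p(S^2\times\T^{n-2})=\binom np-2\binom{n-2}{p-1}.
\]
Our main result shows that this is the correct value in a linear range of degrees.
\begin{teo}\label{sharp} Let $g$ be a formal metric on $M^n$. Assume that $p=2$ and $n\ge4$, or that $p\ge2$ and $n>9p$. If $b_p(M)>N(n,p)$ then $g$ is flat. Moreover, either $M$ is a torus, or $n$ is odd, $p$ is even, $b_p(M)=\binom{n-1}p$ and the holonomy group is generated by $\mathrm{diag}(-1,\ldots,-1,1)$.
\end{teo}
\begin{rema}
(i) The second alternative occurs for the mapping torus of $-1$ on $\T^{n-1}$. Hence Theorem \ref{max}, (iii) is also optimal when $n$ is odd and $p$ is even.\\
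(ii) The bound in Theorem \ref{max}, (ii) is asymptotic to $N(n,p)$ as $n\to\infty$ and $p/n\to1/2$.\\
(iii) By Poincar\'e duality there are corresponding statements in degree $n-p$.
\end{rema}
Grosjean and Nagy asked for analogues of Theorem \ref{thGN}, (ii) in all even dimensions. The analysis of $2$-forms needed for Theorem \ref{sharp} gives one, with no assumption on $b_1$.
\begin{teo}\label{symp} Let $g$ be a formal metric on $M^n$, with $n\ge6$ even. If $b_2(M)>\binom{n-3}2$ then $g$ admits a compatible symplectic form.
\end{teo}
The example $S^3\times\T^{n-3}$ shows that the bound is optimal. For $n=6$ the new case is $b_1=1$, and the bound is optimal there too. Indeed, the quotient of $S^2\times\T^3\times\R$ by $(x,y,t)\mapsto(-x,-y,t+1)$ has a formal metric, $b_1=1$, $b_2=3$ and no symplectic form.

The proofs begin at a single point, where the harmonic forms span a subalgebra of the exterior algebra which is stable under the Hodge star. In Section 2 we prove a quadratic inequality for the orthogonal projection onto such a subalgebra. We apply it on a subspace $V_0$ chosen by minimising over a Grassmannian, and find that a large subalgebra contains all $p$-forms on $V_0$. The constants that appear are eigenvalues of Kneser graphs, familiar from \cite{Lov}; see \cite{SW} for other uses of extremal set theory in the exterior algebra. Section 3 passes from algebra to flatness. The middle degree needs characteristic classes as well, because the product imposes no constraint there. Section 4 treats $2$-forms.

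We expect $b_p(M)\le N(n,p)$ for every non-flat formal metric and every $0<p<n$. We do not prove this when $p\ge3$ and $2p\le n\le9p$, where we only have Theorem \ref{max}. The sum of these inequalities over $p$ does hold in every dimension (Remark \ref{total}).

\section{Some algebraic facts}
Let $V$ be an oriented Euclidean space of dimension $n$. We identify vectors with $1$-forms. We write $L_\alpha$ for exterior multiplication by $\alpha$ and $L_\alpha^*$ for its adjoint, and we put $\eps_v=L_v$, $i_v=L_v^*$ for $v\in V$.

A graded subalgebra $A\subseteq\Lambda V$ is \emph{admissible} if it contains $1$ and is stable under the Hodge star. Up to sign $L_\alpha^*=\star L_\alpha\star$, so for $\alpha\in A$ both $L_\alpha$ and $L^*_\alpha$ preserve $A$. In particular
\begin{equation}\label{module}
A\w A\subseteq A,\qquad A\w A^\perp\subseteq A^\perp .
\end{equation}
If $g$ is formal, Theorem \ref{thK}, (i) shows that evaluation at $x\in M$ maps the harmonic forms isomorphically onto an admissible subalgebra $A_x\subseteq\Lambda T_xM$.
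\begin{rema}\label{total}
Suppose that $u$ is a unit vector orthogonal to $A^1$. For homogeneous $\alpha,\beta\in A$ we have $\langle u\w\alpha,\beta\rangle=\pm\langle u,L_\alpha^*\beta\rangle=0$. So the isometry $\eps_u+i_u$ maps $A$ into $A^\perp$. Thus a formal metric which is not a flat torus has $\sum_pb_p\le2^{n-1}=\sum_pN(n,p)$.
\end{rema}

\subsection{Operators on exterior powers}
Fix $p\ge1$ and an orthogonal splitting $V=V_0\oplus V_1$ with $m=\dim V_0\ge2p$. Let $e_1,\ldots,e_m$ be an orthonormal basis of $V_0$ and let $\Pi:\Lambda V\to\Lambda V_0$ be the orthogonal projection. For a linear map $Y:\Lambda^qV_0\to\Lambda^qV$ put
\[
\varphi(Y)=\tbinom mq^{-1}\tr(\Pi Y),\qquad \|Y\|^2=\tbinom mq^{-1}\tr(Y^*Y).
\]
For an endomorphism of $\Lambda^qV$ these symbols refer to its restriction to $\Lambda^qV_0$.

Let $\Gamma:\Lambda^{2p}V\to\Lambda^pV\otimes\Lambda^pV$ be the isometric embedding adjoint to $\binom{2p}p^{-1/2}$ times the exterior product. For $X,Y\in\End\Lambda^pV$ define
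\[
X\odot Y=\Gamma^*(X\otimes Y)\Gamma=Y\odot X,\qquad U(Y)=Y\odot1 .
\]
On $\Lambda^{2p}V_0$ these operators depend only on the restrictions of $X$ and $Y$ to $\Lambda^pV_0$. Pieri's rule gives an orthogonal decomposition
\begin{equation}\label{pieri}
\Hom(\Lambda^pV_0,\Lambda^pV)=\bigoplus_{j+r\le p,\ j\le\dim V_1}F_{j,r},\qquad F_{j,r}\subseteq\Hom(\Lambda^pV_0,\Lambda^{p-j}V_0\otimes\Lambda^jV_1).
\end{equation}
After complexification the summands are irreducible and pairwise inequivalent under the product of the unitary groups of $V_0\otimes\mathbb C$ and $V_1\otimes\mathbb C$. The summand $F_{j,r}$ is generated by
\[
T_{j,r}=\eps_{u_1}\cdots\eps_{u_j}\,\eps_{e_1}\cdots\eps_{e_r}\,i_{e_m}\cdots i_{e_{m-j-r+1}},
\]
where $u_1,\ldots,u_j\in V_1$ are orthonormal. Thus $F_{0,0}$ consists of the scalars, $F_{0,1}$ is $\mathfrak{sl}(V_0)$ acting by derivations, and $F_{1,0}$ is spanned by the $\eps_ui_v$ with $u\in V_1$, $v\in V_0$. We write $Y_{j,r}$ for the components of $Y$, and $R_r=R_{0,r}$ when $R\in\End\Lambda^pV_0$. With $[a]_r=a(a-1)\cdots(a-r+1)$, set
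\[
\lambda_r=\frac{[p]_r}{[m-p]_r},\qquad\rho_{j,r}=\frac{[p]_{j+r}\,[m-2p]_r}{[2p]_{j+r}\,[m-p]_r}.
\]
Put $\lambda=\lambda_1$ and $\rho=\rho_{0,1}$. Comparing factors gives
\begin{equation}\label{est}
2\rho=1-\lambda,\qquad\lambda_r\le\lambda^r,\qquad\rho_{0,r}\le\rho^r,\qquad\rho_{j,r}\le2^{-j-r}.
\end{equation}
\begin{lema}\label{spec} For $Y\in\Hom(\Lambda^pV_0,\Lambda^pV)$ and $R\in\End\Lambda^pV_0$ we have
\[
\|U(Y)\|^2=\sum_{j,r}\rho_{j,r}\|Y_{j,r}\|^2,\qquad\varphi(R^*\odot R)=\sum_r(-1)^r\lambda_r\|R_r\|^2 .
\]
\end{lema}
\begin{proof}
The left hand sides extend to invariant Hermitian forms. By Schur's lemma it is enough to test one non-zero element of each summand.

Let $t=j+r$ and $T=T_{j,r}$. Then $U(T|_{\Lambda^p})=\binom pt\binom{2p}t^{-1}T|_{\Lambda^{2p}}$. Up to sign, $T$ sends the monomials which contain $t$ prescribed vectors and omit $r$ others to distinct monomials, and it kills the rest. Hence $\|T|_{\Lambda^q}\|^2=[q]_t[m-q]_r/[m]_{t+r}$. This gives the first formula.

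For the second, take $f=\prod_{a=1}^r(\eps_{e_a}i_{e_a}-\eps_{e_{m+1-a}}i_{e_{m+1-a}})$. Up to sign it is obtained from $T_{0,r}$ by taking commutators with the derivations $\eps_{e_{m+1-a}}i_{e_a}$, so it lies in $F_{0,r}$. It is diagonal on monomials, say $fe_I=f(I)e_I$, and $\varphi(f\odot f)$ is the mean of $f(I)f(J)$ over disjoint $p$-sets $I,J$. Therefore
\[
\varphi(f\odot f)=(-2)^r\frac{[p]_r^2}{[m]_{2r}},\qquad\|f\|^2=2^r\frac{[p]_r[m-p]_r}{[m]_{2r}},
\]
and the quotient is $(-1)^r\lambda_r$.
\end{proof}

\subsection{Large admissible subalgebras}
Let $A$ be admissible. Let $P$ be the orthogonal projection of $\Lambda^pV$ onto $A^p$, and let $Q=1-P$. Write $Q|_{\Lambda^pV_0}=R+S$, where $R$ is the part with values in $\Lambda^pV_0$. Put
\[
\delta=\varphi(Q),\qquad\ell=\varphi(P\odot Q),\qquad\sigma^2=\|U(Q)\|^2-\delta^2 .
\]
We have $\|Q\|^2=\delta$, $R_0=\delta\cdot1$ and $\ell=\delta-\varphi(R\odot R)$. So Lemma \ref{spec} gives
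\begin{equation}\label{three}
\begin{split}
\delta(1-\delta)&=\|S\|^2+\sum_{r\ge1}\|R_r\|^2,\\
\ell&=\|S\|^2+\sum_{r\ge1}\bigl(1-(-1)^r\lambda_r\bigr)\|R_r\|^2,\\
\sigma^2&=\|U(S)\|^2+\sum_{r\ge1}\rho_{0,r}\|R_r\|^2 .
\end{split}
\end{equation}
The algebra structure enters through the following inequality.
\begin{lema}\label{key} We have $0\le2\ell\le1$. If $\delta<\frac12$ then $2\ell\,(\frac12-\delta)^2\le\sigma^2(1-2\ell)$.
\end{lema}
\begin{proof}
The operators $a=P\odot P$, $c=P\odot Q$ and $Q\odot Q$ are symmetric and non-negative, and $a+2c+Q\odot Q=1$. Hence $0\le2c\le1$, and $h=U(Q)$ equals $1-a-c$.

Let $Z$ be the orthogonal projection of $\Lambda^{2p}V$ onto the complement of $A^{2p}$. By \eqref{module}, $Za=0$ and $Zc=c$. It follows that $2c\le Z$, that $h$ commutes with $Z$, and that $h=1-c\ge\frac12$ on the image of $Z$. So $Z$ is dominated by the spectral projection of $h$ for $[\frac12,\infty)$.

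Applying $\varphi$ to the spectral projections of $h$ gives a probability measure on $\R$ with mean $\delta$ and variance $\sigma^2$. Cantelli's one-sided form of Chebyshev's inequality now yields
\[
2\ell\le\varphi(Z)\le\frac{\sigma^2}{\sigma^2+(\frac12-\delta)^2}.\qedhere
\]
\end{proof}
\begin{pro}\label{gap} If $n>2p$ and $A^p\neq\Lambda^pV$, then $\dim A^p\le\frac12\bigl(1+\sqrt{1-2p/n}\,\bigr)\binom np$.
\end{pro}
\begin{proof}
Take $V_0=V$. Then $S=0$ and $\delta=1-\dim A^p/\binom np>0$, and we may assume $\delta<\frac12$. Since $\lambda<1$, we have $\ell>0$ by \eqref{three}. For $r\ge2$, \eqref{est} gives $\rho_{0,r}\le\rho^2\le\frac{\rho}{1+\lambda}(1-\lambda^2)$. Comparing \eqref{three} term by term we get
\[
\sigma^2\le\frac\rho{1+\lambda}\,\ell=\frac{n-2p}{2n}\,\ell .
\]
Lemma \ref{key} gives $(\frac12-\delta)^2\le\frac{n-2p}{4n}$, as required.
\end{proof}
\begin{pro}\label{block} If $n\ge4p$ and $\dim A^p\ge\frac45\binom np$, then $\Lambda^pV_0\subseteq A$ for some subspace $V_0$ of dimension $4p$.
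\end{pro}
\begin{proof}
Regard $\delta$ as a function of $V_0$ on the Grassmannian of $4p$-planes. Its mean over the coordinate planes of an orthonormal basis is $1-\dim A^p/\binom np\le\frac15$. Choose $V_0$ minimising $\delta$, so that $\delta\le\frac15$.

For $u\in V_1$ and $v\in V_0$, rotate $V_0$ by the one-parameter group generated by $\eps_ui_v-\eps_vi_u$. The first variation of $\tr(Q\Pi)$ is $2\tr(S^*\eps_ui_v)$, and it must vanish. Thus $S_{1,0}=0$. All other components of $S$ have $j+r\ge2$, so $\|U(S)\|^2\le\frac14\|S\|^2$ by \eqref{est}.

Since $m=4p$ we have $\lambda=\rho=\frac13$. In \eqref{three} the coefficients of $\|R_1\|^2$ in $\ell$ and $\sigma^2$ are $\frac43$ and $\frac13$. For $r\ge2$ the coefficient of $\|R_r\|^2$ is at least $\frac89$ in $\ell$ and at most $\frac19$ in $\sigma^2$. With $w=\delta(1-\delta)$ we obtain
\[
\sigma^2\le\tfrac14\ell,\qquad\ell\ge\tfrac89w .
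\]
Suppose $\delta>0$. Then $\ell>0$, and Lemma \ref{key} gives $8(\frac14-w)\le1-2\ell\le1-\frac{16}9w$. That is, $w\ge\frac9{56}$. But $w\le\frac4{25}<\frac9{56}$. Hence $\delta=0$, and $Q$ vanishes on $\Lambda^pV_0$.
\end{proof}
\begin{pro}\label{struct} Let $p\ge2$. Let $V_0$ be maximal among the subspaces with $\Lambda^pV_0\subseteq A$, and assume that $m=\dim V_0\ge2p-1$. Put $k=n-m$.
\begin{itemize}
\item[(i)] If $k\le1$ then $A^p=\Lambda^pV_0$.
\item[(ii)] If $k\ge2$, and if $p=2$ or $n\ge5p$, then $\dim A^p\le N(n,p)$.
\end{itemize}
\end{pro}
\begin{proof}
Let $V_1=V_0^\perp$, and let $e_I$ denote the monomials of $\Lambda V_0$. The operator $\sum_{|I|=p}L^*_{e_I}L_{e_I}$ preserves $A$ and acts on $\Lambda^iV_0\otimes\Lambda V_1$ as $\binom{m-i}p$. These numbers are distinct for $0\le i\le p$, so $A^p$ is the sum of its intersections with these spaces. For $a\ne b$ the operator $\sum_{|I|=p-1}L^*_{e_b\w e_I}L_{e_a\w e_I}$ also preserves $A$. It acts on $\Lambda^iV_0\otimes\Lambda V_1$ as $-\binom{m-i-1}{p-1}\eps_{e_a}i_{e_b}$, and the coefficient is non-zero for $i<p$. Since $\mathfrak{sl}(V_0)$ acts absolutely irreducibly on each $\Lambda^iV_0$, we conclude that
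\[
A^p=\bigoplus_j\Lambda^{p-j}V_0\otimes B_j,\qquad B_j\subseteq\Lambda^jV_1,\qquad B_0=\R .
\]
Maximality of $V_0$ gives $B_1=0$. This proves (i). It also proves (ii) when $k=2$ or $p=2$, because then $\Lambda^{p-1}V_0\otimes V_1$ has dimension at least $2\binom{n-2}{p-1}$.

Now let $k\ge3$ and $n\ge5p$, and put $\beta_j=\dim B_j/\binom kj$. We claim that
\begin{equation}\label{lym}
\beta_j+\beta_{j+1}\le1\qquad(0\le j<\min(k,p)).
\end{equation}
Let $b\in B_j$ and $b'\in B_{j+1}$. Choose disjoint sets $K,J$ of sizes $p$ and $p-j-1$, and a subset $I\subseteq K$ of size $p-j$. Then
\[
L^*_{e_I\w b}(e_K\w e_J\w b')=\pm e_{K\setminus I}\w e_J\w L_b^*b'
\]
lies in $A^p$, so $L_b^*b'\in B_1=0$. Thus $V_1\w B_j$ is orthogonal to $B_{j+1}$.

Let $P_j$ be the projection onto $B_j$, and let $u$ run through an orthonormal basis of $V_1$. On $\Lambda^{j+1}V_1$ the operator $\sum_u\eps_uP_ji_u$ lies between $0$ and $j+1$, has image in $V_1\w B_j$, and has trace $(k-j)\dim B_j$. Hence
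\[
(k-j)\dim B_j\le(j+1)\Bigl(\tbinom k{j+1}-\dim B_{j+1}\Bigr),
\]
which is \eqref{lym}. (This step is a local LYM inequality; compare \cite{SW}.)

Take a basis of $V$ adapted to $V_0\oplus V_1$. Give each $p$-subset of it the weight $1-\beta_j$, where $j$ is the number of its elements in $V_1$. The total weight is $\codim A^p$. Fix three disjoint pairs of basis vectors, each with one member in $V_0$ and one in $V_1$. Consider the $p$-subsets which contain exactly one member of at least one pair. Exchanging the members of the first such pair is an involution on these subsets, and it changes $j$ by one. By \eqref{lym} their mean weight is at least $\frac12$. By inclusion--exclusion there are at least $6\binom{n-2}{p-1}-12\binom{n-4}{p-2}$ of them. Finally, for $n\ge5p$,
\[
\binom{n-4}{p-2}\Big/\binom{n-2}{p-1}=\frac{(p-1)(n-p-1)}{(n-2)(n-3)}\le\frac16 .
\]
Therefore $\codim A^p\ge2\binom{n-2}{p-1}$.
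\end{proof}
\begin{coro}\label{alg} Let $p\ge2$.
\begin{itemize}
\item[(i)] If $n>9p$ and $\dim A^p>N(n,p)$, then $A^p=\Lambda^pV_0$ with $\codim V_0\le1$.
\item[(ii)] If $n\ge5p$ and $\dim A^p>\binom{n-1}p$, then $A^p=\Lambda^pV$.
\end{itemize}
\end{coro}
\begin{proof}
For $n\ge9p+1$ we have $10p(n-p)\le n(n-1)$, that is $N(n,p)\ge\frac45\binom np$. For $n\ge5p$ the number $\binom{n-1}p$ is at least $\frac45\binom np$ and at least $N(n,p)$. In both cases apply Proposition \ref{block}, enlarge $V_0$ to a maximal subspace, and apply Proposition \ref{struct}.
\end{proof}

\section{Formal metrics with large $b_p$}
From now on $g$ is a formal metric on $M^n$.
\subsection{From algebra to flatness}
\begin{pro}\label{flat} Let $p\ge2$ and $m\in\{n-1,n\}$, with $m>2p$. Suppose that at every point $A^p_x=\Lambda^pV_0$ for an $m$-dimensional subspace $V_0\subseteq T_xM$. Then $g$ is flat.
\end{pro}
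\begin{proof}
The subspaces $V_0$ form a smooth distribution, since $V_0^\perp$ is the space of vectors whose interior product with $A_x^p$ vanishes. Fix $x$ and $X\in V=T_xM$. If $\alpha$ is harmonic, of degree $p$ or $2p$, and $\alpha_x\in\Lambda V_0$, send $\alpha_x$ to $\Pi\nabla_X\alpha$. This defines $R\in\End\Lambda^pV_0$ and $R'\in\End\Lambda^{2p}V_0$. Both are skew-symmetric, because harmonic forms have constant inner products.

Formality and the Leibniz rule give $R'\Gamma^*=\Gamma^*(R\otimes1+1\otimes R)$ on $\Lambda^pV_0\otimes\Lambda^pV_0$. Taking adjoints, $\Gamma R'=(R\otimes1+1\otimes R)\Gamma$. Hence $R'=2U(R)$, and also $\|R'\|^2=2\|R\|^2+2\varphi(R^*\odot R)$. By Lemma \ref{spec},
\[
\sum_r\bigl(1+(-1)^r\lambda_r-2\rho_{0,r}\bigr)\|R_r\|^2=0 .
\]
The coefficients vanish for $r=0,1$. For $r\ge2$ they are at least $1-\lambda^2-2\rho^2=2\rho(1+\lambda-\rho)>0$. So $R=R_0+R_1$, and being skew-symmetric it is the action of an element of $\mathfrak{so}(V_0)$.

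The remaining part $(1-\Pi)\nabla_X\alpha$ is the action on $\alpha$ of the second fundamental form of the distribution $V_0$. Thus there is $\xi_X\in\mathfrak{so}(V)$ with
\[
\nabla_X\alpha=\xi_X\cdot\alpha\qquad\text{for all }\alpha\in\H^p(M,g),
\]
and the same formula holds for $\star\alpha$. No non-zero element of $\mathfrak{so}(V)$ annihilates $\Lambda^pV_0$. So $\xi_X$ is unique, and linear in $X$.

Let $\partial=\sum_ie^i\w\xi_{e_i}$, the sum being over an orthonormal basis of $V$. This is an antiderivation of $\Lambda V$ of degree one. Since harmonic forms are closed, it annihilates $\Lambda^pV_0$ and $\star\Lambda^pV_0$. We show that $\partial=0$.

For $v\in V_0$ and $\gamma\in\Lambda^{p-1}V_0$ we have $0=v\w\partial(v\w\gamma)=v\w\partial v\w\gamma$. As $m\ge p+2$, this gives $v\w\partial v=0$. So on a basis of $V_0$ we can write $\partial e_i=a_i\w e_i$, and polarisation gives $(a_i-a_j)\w e_i\w e_j=0$. Hence there is one $a\in V$ with $\partial v=a\w v$ for all $v\in V_0$. Then $\partial=pL_a$ on $\Lambda^pV_0$, which forces $a=0$. If $m=n-1$, let $u$ span $V_0^\perp$. Then $\partial u\w\Lambda^{m-p}V_0=0$, and $\partial u=0$ because $p\ge2$.

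Thus $\partial=0$. This says that the tensor $\xi$, which is skew in its last two arguments, is symmetric in its first two. So $\xi=0$ and all harmonic $p$-forms are parallel. The curvature then annihilates $\Lambda^pV_0$, and therefore vanishes.
\end{proof}
\begin{lema}\label{hol} Let $g$ be flat, and let $A^p_x=\Lambda^pV_0$ with $\codim V_0\le1$ and $0<p<\dim V_0$. If $V_0=T_xM$ then $M$ is a torus. Otherwise $n$ is odd, $p$ is even, and the holonomy group is generated by $\mathrm{diag}(-1,\ldots,-1,1)$.
\end{lema}
\begin{proof}
Harmonic forms are parallel. So each element of the holonomy group fixes $\Lambda^pV_0$, and hence acts on $V_0$ as $\pm1$. It has determinant $1$. It also has the eigenvalue $1$, being the linear part of a deck transformation of $\R^n$. A non-trivial element must therefore be $-1$ on a hyperplane $V_0$ and $1$ on $V_0^\perp$, with $n-1$ and $p$ even. The holonomy is trivial exactly when $M$ is a torus, and in that case $V_0=T_xM$.
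\end{proof}
\noindent\textbf{Proof of Theorem \ref{sharp} for $n>9p$.} By Corollary \ref{alg}, (i) we have $A_x^p=\Lambda^pV_0$ at every point, with $\codim V_0\le1$. The dimension of $V_0$ is determined by $b_p(M)$. Apply Proposition \ref{flat} and Lemma \ref{hol}.\qed

\subsection{The middle degree}
\begin{pro}\label{middle} Let $n=2p\ge4$. If $b_p(M)$ is maximal, then $b_q(M)$ is maximal for some $0<q<p$.
\end{pro}
\begin{proof}
Let $\Lambda^\pm$ be the eigenbundles of the involution of $\Lambda T^*M\otimes\mathbb C$ which defines the signature operator; in each degree it is a multiple of $\star$. In terms of formal Chern roots, $\mathrm{ch}\,\Lambda^+-\mathrm{ch}\,\Lambda^-=\pm\prod_{i=1}^p(e^{x_i}-e^{-x_i})$, see \cite[\S6]{AS}. The component of degree $n$ is $\pm2^pe(TM)$. For $q<p$ the two eigenbundles in $\Lambda^q\oplus\Lambda^{n-q}$ are isomorphic. The two eigenbundles in $\Lambda^p$ are trivialised by harmonic forms. Hence $\chi(M)=0$.

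Since $2+(-1)^p\binom{2p}p\ne0$, there is a non-zero $\beta\in A_x^q$ with $0<q<p$. Let $\gamma\in\Lambda^qV$ be orthogonal to $A_x^q$, where $V=T_xM$. For $\alpha,\alpha'\in\Lambda^pV=A^p_x$, the contraction of $\alpha'$ by $L_\beta^*\alpha$ lies in $A_x^q$. So $\langle\gamma\w L_\beta^*\alpha,\alpha'\rangle=0$, which means that $L_\gamma L_\beta^*=0$ on $\Lambda^pV$.

Consider the equivariant map $\End\Lambda^qV\to\End\Lambda^pV$ given by $\gamma\otimes\beta\mapsto L_\gamma L_\beta^*$. It sends $T_{0,r}$ to $\binom{p-r}{q-r}T_{0,r}\ne0$ for each $r\le q$, so by \eqref{pieri} it is injective. Thus $\gamma=0$, and $A^q_x=\Lambda^qV$.
\end{proof}
\noindent\textbf{Proof of Theorem \ref{max}.} Suppose that $b_p$ is maximal for some $0<p<n$. By Poincar\'e duality and Proposition \ref{middle} we may assume that $p=1$ or $2\le p<n/2$. Then $(M,g)$ is a flat torus, by Theorem \ref{thK}, (ii) in the first case and by Proposition \ref{flat} and Lemma \ref{hol} in the second. This proves (i). Part (ii) follows from (i) and Proposition \ref{gap}. Part (iii) follows from (i) if $p=1$, and from (i) and Corollary \ref{alg}, (ii) if $p\ge2$.\qed

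\section{Harmonic $2$-forms}
Fix $x\in M$ and put $V=T_xM$, $A=A_x$ and $W=A^2$. We identify $2$-forms with skew-symmetric endomorphisms. A \emph{partial complex structure} is a non-zero skew-symmetric $J$ with $J^3=-J$. We use two facts from \cite[Propositions 4.1 and 4.2]{GN}:
\begin{itemize}
\item if $X,Y,Z$ are harmonic $2$-forms, so is $XYZ+ZYX$;
\item every harmonic $2$-form $X$ is a linear combination, with constant coefficients, of harmonic partial complex structures whose images are the eigenspaces of $X^2$ for its non-zero eigenvalues.
\end{itemize}
Choose partial complex structures $J_1,\ldots,J_t\in W$ with mutually orthogonal images $H_1,\ldots,H_t$, with $t$ as large as possible. Let $\omega_i$ be the corresponding $2$-forms and $H_0$ the orthogonal complement of $\bigoplus_{i\ge1}H_i$. Put $d_i=\dim H_i$, $k=d_0$ and $W_{ij}=W\cap(H_i\w H_j)$. These spaces give the Peirce decomposition of the Jordan triple system $W$; compare \cite{Loos}.

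A harmonic form which vanishes at $x$ vanishes identically. So relations expressed by exterior or triple products hold on all of $M$ once they hold at $x$. In particular the $H_i$ extend to subbundles of $TM$, oriented by $\omega_i$ for $i\ge1$, and elements of $W_{ij}$ extend to harmonic sections of $H_i\w H_j$.
\begin{lema}\label{peirce} Let $i\ge1$ and $j\neq i$, and regard elements of $W_{ij}$ as maps $H_i\to H_j$.
\begin{itemize}
\item[(i)] $W=\bigoplus_{a\le b}W_{ab}$, $W_{00}=0$ and $k\ne2$. If $k=1$ then $H_0\subseteq A^1$.
\item[(ii)] Every element of $W_{ii}$ has scalar square on $H_i$, and $\dim W_{ii}\le d_i-1$.
\item[(iii)] Non-zero elements of $W_{ij}$ have rank at least $d_i/2$, and $\dim W_{ij}\le2d_j$. If $d_i\ge4$ and $d_j\le2$ then $W_{ij}=0$.
\item[(iv)] If $W_{i0}\ne0$ then $\dim W_{ii}\le d_i/2$. If $d_i=2$, then $W_{i0}=H_i\w u$ with $u\in H_0$, or $W_{i0}=v_i\w K_i$ with $v_i\in H_i$ a unit vector and $K_i\subseteq H_0$.
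\item[(v)] If $d_i=d_j=2$ and $\dim W_{ij}\ge3$, then for each $l\neq i,j$ we have $W_{il}=H_i\w K$ for some subspace $K\subseteq H_l$.
\end{itemize}
\end{lema}
\begin{proof}
(i) The commuting operators $X\mapsto J_i^2X+XJ_i^2$ preserve $W$, and their joint eigenspaces are the $H_a\w H_b$. Maximality of $t$ gives $W_{00}=0$. The form $\star(\omega_1^{d_1/2}\w\cdots\w\omega_t^{d_t/2})\in A$ is a volume form of $H_0$, whence the other claims.

(ii) If $X\in W_{ii}$, then $J_i+sX$ is invertible on $H_i$ for small $s$. By maximality of $t$ its square is scalar, and hence so is $X^2$. Thus $X\mapsto Xv$ embeds $W_{ii}$ into $H_i\cap v^\perp$ for any non-zero $v\in H_i$.

(iii) Let $0\ne X\in W_{ij}$. The element $X^2J_i+J_iX^2$ of $W_{ii}$ commutes with $J_i$, so by (ii) it is a multiple of $J_i$. This means that
\[
|Xv|^2+|XJ_iv|^2=c|v|^2\qquad(v\in H_i)
\]
for some $c>0$. Hence $X$ has rank at least $d_i/2$, and for fixed $v\neq0$ the map $X\mapsto(Xv,XJ_iv)$ is injective. If $d_i\ge4$ and $d_j\le2$, then $X$ has rank $2$ and $d_j=2$, so $j\ge1$. Then $XJ_jX\in W_{ii}$ has rank $2$, contradicting (ii).

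(iv) Let $0\ne X\in W_{i0}$. For $Y\in W_{ii}$ we have $XYX\in W_{00}=0$. So $X(H_0)$, which has dimension at least $d_i/2$, is isotropic for every such $Y$. Evaluation at a non-zero vector of $X(H_0)$ embeds $W_{ii}$ into the orthogonal complement of $X(H_0)$ in $H_i$. If $d_i=2$, then $X$ has rank one. A linear space of maps of rank at most one has a common image or a common kernel, which gives the two possibilities.

(v) Viewed inside $\Hom(H_l,H_i)$, the space $W_{il}$ is stable under composition with $XY|_{H_i}$ for $X,Y\in W_{ij}$. Since $W_{ij}$ contains an element of rank $2$, these products span a subspace of $\End H_i$ of dimension at least $3$. This subspace is stable under transposition, so it generates the algebra $\End H_i$.
\end{proof}

\subsection{The optimal bound for $b_2$}
\begin{pro}\label{cases} Let $n\ge5$ and $b_2(M)>N(n,2)$. Then one of the following holds at $x$:
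\begin{itemize}
\item[(a)] $W=\Lambda^2V_0$, with $\codim V_0\le1$ and $\dim V_0\ge5$;
\item[(b)] $n=5$ and $W\subseteq\Lambda^2(\theta^\perp)$ for a unit vector $\theta\in A^1$;
\item[(c)] $n=6$, $t=3$, $A^1=0$, and $W_{12},W_{13},W_{23}$ are all non-zero.
\end{itemize}
\end{pro}
\begin{proof}
The hypothesis says that $\codim W\le2n-5$. Suppose first that $W$ contains $\Lambda^2$ of a $3$-dimensional subspace. By Proposition \ref{struct}, $W=\Lambda^2V_0$ with $\codim V_0\le1$. This is (a), unless $n=5$ and $\dim V_0=4$, in which case it is (b). Assume from now on that there is no such subspace. We use Lemma \ref{peirce} throughout.

Suppose that $d=d_i\ge4$ for some $i\ge1$. The blocks involving $H_i$ contribute at least
\[
\tbinom{d-1}2+(d-2)(n-d)
\]
to $\codim W$. This expression is concave in $d$, and it is at least $2n-4$ for $6\le d\le n$. For $d=4$ it equals $2n-5$, but then there is another non-zero summand $H_j$. If $d_j\le2$ then $W_{ij}=0$, and if $d_j\ge3$ then $W_{jj}\neq\Lambda^2H_j$. Either way $\codim W\ge2n-4$, a contradiction. Hence $d_i=2$ for all $i\ge1$.

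By our assumption, $W$ contains no subspace $H_i\w u$ with $i\ge1$ and $0\ne u\perp H_i$. Therefore $\dim W_{i0}\le k$, and $\dim W_{ij}\le3$ for $1\le i<j$. Moreover, for $i\ge1$,
\begin{equation}\label{perp}
W_{il}\ne0\text{ for some }l\ne i\quad\Longrightarrow\quad A^1\perp H_i .
\end{equation}
Indeed, $A^1$ is stable under $W$. If it were not orthogonal to $H_i$, it would contain $H_i$ and a non-zero $u\in H_l$, giving $H_i\w u\subseteq W$. In particular, if $k=1$ then $H_0\subseteq A^1$ forces $W_{i0}=0$ for all $i$.

If $\dim W_{ij}=3$ for some $1\le i<j$, then $W_{il}=W_{jl}=0$ for all $l\ne i,j$, by Lemma \ref{peirce}, (v). So $\codim W\ge1+4(n-4)$. This forces $n=5$, and we are in case (b).

Otherwise $\dim W\le t+2\binom t2+tk=t(n-t)$, and $\dim W\le t^2$ if $k=1$. Compare this with $N(n,2)=\binom{n-2}2+1$. For $n\ge8$ we have $t(n-t)\le n^2/4\le N(n,2)$. For $n=5$ and $n=7$ we get $\dim W\le4=N(5,2)$ and $\dim W\le10<N(7,2)$ respectively. For $n=6$ we need $\dim W\ge8$, and since $k\ne2$ this forces $t=3$. Then $W_{12},W_{13},W_{23}$ are all non-zero, and $A^1=0$ by \eqref{perp}.
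\end{proof}
\noindent\textbf{Proof of Theorem \ref{sharp} for $p=2$.} For $n=4$ use Theorem \ref{thK}, (ii) and (iii). Let $n\ge5$. If (a) holds at every point, apply Proposition \ref{flat} and Lemma \ref{hol}.

Suppose that (b) holds at some point. Extend $\theta$ to a harmonic form. Then $i_\theta$ annihilates all harmonic $2$-forms, so $b_1(M)=1$ and the leaves of $H=\theta^\perp$ are compact. The Hodge star of $H$ is $\pm i_\theta\star$, so it preserves harmonic $2$-forms. As $b_2\ge5$, for a suitable orientation of $H$ the harmonic forms span $\Lambda^+H$ and a subbundle of $\Lambda^-H$ of rank at least $2$.

The flow of $\theta$ preserves $\theta$ and these closed forms. An orthonormal frame of $\Lambda^+H$ determines the metric on $H$, so $\theta$ is Killing, and hence parallel. Each leaf $F$ carries three closed forms whose almost complex structures satisfy the quaternion relations. By Hitchin's lemma \cite{Hi}, used as in the four-dimensional case of \cite{GN}, $F$ is hyperk\"ahler and so Ricci flat. Both $\Lambda^+F$ and $\Lambda^-F$ are trivial. Their Pontryagin numbers are $3\,\mathrm{sign}(F)\pm2\chi(F)$, so $\chi(F)=0$. A compact Einstein $4$-manifold with $\chi=0$ is flat \cite[6.32]{Be}. Thus $g$ is flat. Its holonomy acts on $\Lambda^2H$ with determinant $1$ and fixes a subspace of dimension $5$, so it fixes all of $\Lambda^2H$. Hence $W=\Lambda^2H$, and Lemma \ref{hol} applies.

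It remains to exclude (c). Here $A^1=A^5=0$, so $A^3$ is annihilated by every $L_{\omega_i}$ and $L_{\omega_i}^*$. Hence $A^3\subseteq H_1\w H_2\w H_3$, and
\[
\chi(M)=2+2b_2-b_3\ge2+16-8>0 .
\]
Let $\eta_i\in H^2(M,\R)$ be the Euler class of $H_i$, so that $\eta_1\eta_2\eta_3\ne0$. No $H_i$ can then contain a line subbundle. So the non-zero elements of $W_{ij}$, $i\ne j$, have rank $2$ everywhere, and $\eta_i=\pm\eta_1$. In particular $\eta_1^3\neq0$.

We now use Bott's argument \cite{Bo}. Let $\alpha$ be a closed, nowhere vanishing, decomposable $2$-form, and let $\nu$ be the normal bundle of the foliation $\ker\alpha$. The curvature entries of a Bott connection on $\nu$ lie in the ideal generated by $\nu^*$. So $p_1(\nu)$ is represented by a form divisible by $\alpha$, and $p_1(\nu)\cup[\alpha]=0$.

Take $X\in W_{ij}$ with $i\ne j$. Locally $\omega_i=e^1\w e^2$ and $X=e^1\w a+e^2\w b$ with $a,b\in H_j$. For every $s\in\R$ the form
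\[
\alpha_s=\omega_i+sX-\tfrac{s^2}2L^*_{\omega_i}(X\w X)=(e^1-sb)\w(e^2+sa)
\]
is harmonic, and the normal bundle of its kernel is isomorphic to $H_i$. As $p_1(H_i)=\eta_1^2$, we get $\eta_1^2\cup[\alpha_s]=0$ for all $s$. So $\eta_1^2$ annihilates $[\omega_i]$ and $[X]$. These classes span $H^2(M,\R)$, which contradicts $\eta_1^3\ne0$.\qed

\subsection{Compatible symplectic forms}
\noindent\textbf{Proof of Theorem \ref{symp}.} Suppose that $b_2(M)>\binom{n-3}2$ and that there is no compatible symplectic form. Then $k>0$, since otherwise $\sum_i\omega_i$ would be one. As $k$ is even and $k\ne2$, we have $k\ge4$. Let $c_{ij}$ be the codimension of $W_{ij}$ in $H_i\w H_j$. From $\binom{n-3}2\ge\binom{n-k}2+(k-3)(n-k)$ we get
\begin{equation}\label{excess}
0<\dim W-\tbinom{n-3}2\le\sum_{i\ge1}s_i-\sum_{1\le i<j}c_{ij},\qquad s_i=\dim W_{i0}-c_{ii}-(k-3)d_i .
\end{equation}
We apply Lemma \ref{peirce}. If $d_i\ge4$ and $W_{i0}\ne0$, then $c_{ii}\ge4$ and $s_i\le2k-4-4(k-3)\le0$. If $d_i=2$ then $s_i\le6-k$. So $s_i>0$ only when $k=4$, $d_i=2$ and $W_{i0}=v_i\w K_i$ with $\dim K_i\ge3$, and then $s_i=\dim K_i-2\le2$. For such an $i$, parts (iii) and (v) of the lemma give $c_{ij}\ge2$ for all $j\ge1$, $j\neq i$.

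If there are $l$ such indices, the right hand side of \eqref{excess} is at most
\[
2l-2\Bigl(\tbinom l2+l(t-l)\Bigr)=l(3+l-2t).
\]
Hence either $l=t=1$ and $n=6$, or $l=t=2$ and $n=8$.

Put $E_i=\R J_iv_i\oplus K_i$, so that $v_i\w E_i\subseteq W$ and $\dim E_i\ge4$. A non-zero element of $W_{10}$ has rank one everywhere. It defines a line subbundle of $TM$, so $\chi(M)=0$. Next, $A^1$ is orthogonal to $\R v_i\oplus E_i$. Otherwise, being stable under $v_i\w E_i$, it would contain $E_i$, and then $\Lambda^2K_i\subseteq W_{00}=0$.

Suppose that $A^1=0$, as is automatic if $n=8$ and some $K_i=H_0$. Let $\tau\in A^3$. Its contractions with $W$ vanish, so
\begin{equation}\label{contr}
i_{v_i}\tau\in\Lambda^2\bigl((\R v_i\oplus E_i)^\perp\bigr).
\end{equation}
Let $\tau_0$ be the component of $\tau$ which involves none of the $v_i$.

If $n=8$, then \eqref{excess} lets us assume that $K_1=H_0$, so indeed $A^1=0$. From $A^7=0$ we get $\tau_0\w E_1\w E_2=0$. For $e\in E_2$ the $4$-form $\tau_0\w e$ is divisible by five independent vectors, so it vanishes. Then $\tau_0$ is divisible by four independent vectors, and $\tau_0=0$. Now \eqref{contr} gives $b_3\le1+3$, so $\chi(M)=2+2b_2-2b_3+b_4>0$, a contradiction.

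If $n=6$ and $A^1=0$, then $A^5=0$ gives $\tau_0\w E_1=0$, so $\tau_0=0$. By \eqref{contr}, $\tau=0$. Hence $\chi(M)=2+2b_2>0$, again a contradiction.

There remains the case $n=6$, $W=v_1\w E_1$, $\dim E_1=4$, with $A^1$ spanned by a unit vector $\theta$ orthogonal to $v_1$ and $E_1$. Extend $\theta$ harmonically, and let $\alpha_1,\ldots,\alpha_4$ be a pointwise orthonormal basis of $\H^2(M,g)$. The relations $\alpha_i\w\alpha_j=0$ and $i_\theta\alpha_i=0$ hold everywhere. So $\alpha_i=e^0\w e^i$ for a local orthonormal coframe $\theta,e^0,\ldots,e^4$, unique up to a simultaneous change of sign of $e^0,\ldots,e^4$. This change reverses the orientation, so the coframe can be chosen globally.

The forms $e^0\w e^i$ are closed. So are the forms $e^a\w e^b\w e^c$ with $1\le a<b<c\le4$, which equal $\pm\star(\theta\w\alpha_i)$. From the first family, $e^0\w de^0\w e^i=0$ for $1\le i\le4$, and hence $de^0=\zeta\w e^0$ with $\zeta\perp e^0$. It follows that $de^i\equiv-\zeta\w e^i$ modulo $e^0$. The second family now gives $\zeta\w e^a\w e^b\w e^c=0$ for all $a,b,c$, so $\zeta=0$ and $e^0$ is closed. Since $b_1(M)=1$, we have $e^0=\kappa\theta+df$ for a constant $\kappa$ and a function $f$. At a critical point of $f$ this contradicts the orthonormality of $e^0$ and $\theta$.\qed

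\end{document}
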